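# The tensor algebra determines a subproduct system, up to isomorphism and up to Morita equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viselter proved that Morita equivalent subproduct systems have Morita equivalent tensor algebras, and left the converse open. We prove the converse for all subproduct systems over arbitrary C\*-algebras. We also prove that two tensor algebras are isometrically isomorphic if and only if the subproduct systems are unitarily isomorphic. For product systems, this solves the isometric isomorphism problem for tensor algebras of C\*-correspondences and removes the aperiodicity hypothesis from theorems of Muhly and Solel.

## 1. Introduction

A *subproduct system* $X$ over a C\*-algebra $A$ consists of a nondegenerate C\*-correspondence $E=X(1)$ and orthogonally complemented sub-correspondences $X(n)\subseteq E^{\otimes n}$, with $X(0)=A$ and $X(n+m)\subseteq X(n)\otimes X(m)$. Let $P_n=P_n^X$ be the projection onto $X(n)$. For $k\in E^{\otimes n}$, the shift $S(k)$ acts on $\mathcal F_X=\bigoplus_m X(m)$ by
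$$S(k)\eta=P_{n+m}(k\otimes\eta),\qquad \eta\in X(m).$$
The shifts generate the norm-closed *tensor algebra* $\mathcal T_+(X)$ and the Toeplitz C\*-algebra $\mathcal T(X)$. When $X(n)=E^{\otimes n}$, these are the usual algebras $\mathcal T_+(E)$ and $\mathcal T(E)$ of [MS98].

Let $Y$ be a subproduct system over $B$, and put $F=Y(1)$. We write $X\cong Y$ if, after identifying $A$ and $B$ by some \*-isomorphism, there is a unitary bimodule map $u:E\to F$ with $u^{\otimes n}X(n)=Y(n)$ for all $n$. We call $X$ and $Y$ *Morita equivalent* if $X\cong (N\otimes Y(n)\otimes N^*)_n$ for some $A$–$B$ imprimitivity bimodule $N$. This restates [V12, Definition 5.4].

### Known results

Viselter [V12, Theorems 5.9, 5.11, 5.15] proved that Morita equivalent faithful subproduct systems have Morita equivalent tensor, Toeplitz and Cuntz–Pimsner algebras. For tensor algebras, the equivalence is the strong Morita equivalence of Blecher, Muhly and Paulsen [BMP]. He left the converse open [V12, Remark 5.16].

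For product systems of *aperiodic* correspondences, the converse is due to Muhly and Solel [MS00, Theorem 7.2]; see also [EKK]. For stable isomorphism, which is a stronger relation, there are rigidity results for graphs and for commutative semicrossed products [KKL, KMWY].

Isometric, or completely isometric, isomorphism of tensor algebras was known to imply $X\cong Y$ in the following main cases:

- aperiodic correspondences [MS00];
- graphs [KaKr, S] and weighted partial systems [D];
- correspondences given by finitely many unital endomorphisms, for completely isometric isomorphisms (Katsoulis and Ramsey [KR], extending [KK]);
- subproduct systems of Hilbert spaces (Davidson, Ramsey and Shalit [DRS] in finite dimensions, Hartz and Shalit [HS] in general);
- subproduct systems of stochastic matrices [DM].

The problem for general correspondences is stated as open in the introduction of [KR].

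### New results

No faithfulness, fullness, finiteness or aperiodicity is assumed below.

**Theorem A.** *The algebras $\mathcal T_+(X)$ and $\mathcal T_+(Y)$ are isometrically isomorphic if and only if $X\cong Y$. Every isometric isomorphism between them extends to a \*-isomorphism $\mathcal T(X)\to\mathcal T(Y)$, and is therefore completely isometric.*

**Theorem B.** *The algebras $\mathcal T_+(X)$ and $\mathcal T_+(Y)$ are strongly Morita equivalent in the sense of [BMP] if and only if $X$ and $Y$ are Morita equivalent.*

**Corollary C.** *If $A$ and $B$ are σ-unital, the conditions of Theorem B hold if and only if $\mathcal T_+(X)\otimes\mathbb K$ and $\mathcal T_+(Y)\otimes\mathbb K$ are (completely) isometrically isomorphic.*

Together with [V12], Theorem B shows that for faithful systems, Morita equivalence of the tensor algebras forces Morita equivalence of the Toeplitz and Cuntz–Pimsner algebras. We also obtain a classification of Hardy algebras (Corollary 3.2). We do not treat isomorphisms that are merely bounded.

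The unitary $u$ in Theorem A is the polar part of the linear Taylor coefficient $V$ of the given isomorphism. In contrast with [KR], the constant coefficient can have norm one, and $V$ need not be invertible. For an example, act coordinatewise on $c_0(\mathbb N,A(\mathbb D))$ by Möbius maps whose centres tend to the circle.

The use of Möbius maps at central vectors comes from [MS08] and [KR], and their unitary implementation goes back to Voiculescu [Vo]. Playing two gauge actions against each other is the idea behind the "disc trick" of [DRS]; here we combine it with analytic continuation. Lemma 5.1 adapts an argument of Davidson, Katsoulis and Pitts [DKP].

## 2. Models and Möbius transforms

In Sections 2 and 3, $M$ is a von Neumann algebra. Correspondences are self-dual, with normal unital left action, and tensor products and direct sums are self-dual completions. "Normal" means weak\*-continuous.

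We use these standard facts [P], [BL, §8.5]:

- Bounded module maps are normal and adjointable.
- A submodule is weak\*-dense if and only if its orthogonal complement is zero.
- Bounded bimodule maps can be tensored.
- A contractive module map $C$ satisfies $\langle Cx,Cx\rangle\le\langle x,x\rangle$.

Identities between normal maps will be checked on elementary tensors.

### 2.1. Coefficients

Let $X$ be a subproduct system in this W\*-setting. Let $H^\infty(X)\subseteq\mathcal L(\mathcal F_X)$ be the weak\*-closed span of the shifts, and let $\Omega=1\in X(0)$. On the full Fock module $\mathcal F(E)$ we write $L(k)$ for the shifts and $H^\infty(E)$ for this algebra.

If $k\perp X(n)$ and $x\in E$, then both $x\otimes k$ and $k\otimes x$ are orthogonal to $X(n+1)$. Thus $\mathcal F_X^\perp$ is invariant under $H^\infty(E)$. Compression to $\mathcal F_X$ is therefore a homomorphism, and it sends $L(k)$ to $S(k)$.

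For $T\in H^\infty(X)$, let $\Phi_n(T)\in X(n)$ be the degree $n$ component of $T\Omega$. By normality,
$$T\eta=\sum_nP_{n+m}(\Phi_n(T)\otimes\eta)\qquad(\eta\in X(m)).$$
Hence $T\Omega$ determines $T$, we have $H^\infty(X)\cap H^\infty(X)^*=M$, and
$$\Phi_n(TT')=\sum_{i+j=n}P_n\big(\Phi_i(T)\otimes\Phi_j(T')\big).\tag{1}$$

### 2.2. Models

Let $K$ be a Hilbert space with a normal unital representation of $M$. A *row contraction* is a map $R:E\to B(K)$ of the form $R(x)h=\tilde R(x\otimes h)$, where $\tilde R:E\otimes K\to K$ is a contraction intertwining the left actions. These are the completely contractive covariant representations of $E$ [MS98]. Iteration gives normal contractive bimodule maps $R:E^{\otimes n}\to B(K)$, $n\ge0$, with $R(k\otimes k')=R(k)R(k')$.

**Definition.** A *model* of $X$ is a weak\*-closed algebra $\mathcal D\subseteq B(K)$ containing $M$ as a unital von Neumann subalgebra, together with a row contraction $t$, such that:

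1. $t(k)=0$ whenever $k\in E^{\otimes n}\ominus X(n)$;
2. the *polynomials*, meaning the finite sums of elements $t(k)$, form a weak\*-dense subspace of $\mathcal D$;
3. there is a normal completely contractive homomorphism $\lambda:\mathcal D\to H^\infty(X)$ with $\lambda t(k)=S(k)$.

We write $\Phi_n$ also for $\Phi_n\lambda$. The map $\lambda$ need not be injective. The algebra $H^\infty(X)$ is itself a model.

For a bounded bimodule map $c:E\to M$, define
$$\partial_c=\sum_{j=0}^{n-1}c^{\otimes j}\otimes 1_E\otimes c^{\otimes(n-1-j)}:E^{\otimes n}\to E,$$
with $\partial_c=0$ on $M$. Let $\theta$ be a normal homomorphism between two models which is the identity on $M$. Put $c=\Phi_0\theta t|_E$ and $C=\Phi_1\theta t|_E$. Then (1) gives the chain rule
$$\Phi_0\theta t(k)=c^{\otimes n}(k),\qquad \Phi_1\theta t(k)=C\partial_ck\qquad(k\in E^{\otimes n}).\tag{2}$$

### 2.3. Möbius transforms

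A vector $\xi\in E$ is *central* if $m\xi=\xi m$ for all $m\in M$. In that case $\langle\xi,\xi\rangle$ is central in $M$. Call $\xi$ *admissible* if it is central, $\|\xi\|\le1$, and $1-\langle\xi,\xi\rangle$ has zero kernel. For such $\xi$, put
$$s=(1-\langle\xi,\xi\rangle)^{1/2},\qquad D=(1-\xi\xi^*)^{1/2},\qquad G=G_\xi=sD.$$
Here $\xi\xi^*x=\xi\langle\xi,x\rangle$, and $s$ acts on the left.

Call a central projection $e$ *ξ-good* if $\|e\xi\|<1$. The good projections increase to $1$, so the union $E_0$ of the corresponding spaces $eE$ is weak\*-dense. The maps $D$ and $G$ are invertible on each such $eE$. In particular, $G$ is a positive injective bimodule map.

Let $R$ be a row contraction and $e$ a good projection. For $x\in eE$, set
$$R^\xi(x)=s\,(1-R(e\xi))^{-1}\big(R(D^{-1}x)-\langle\xi,D^{-1}x\rangle\big).\tag{3}$$
With $\ell h=\xi\otimes h$, the associated operator $eE\otimes K\to eK$ is
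$$(1-\ell^*\ell)^{1/2}(1-\tilde R\ell)^{-1}(\tilde R-\ell^*)(1-\ell\ell^*)^{-1/2}.$$
This is the classical operator Möbius transformation at the strict contraction $\ell^*|_{eE\otimes K}$. It preserves contractions and isometries, and its inverse is obtained by replacing $\ell$ with $-\ell$. See [H], or the computations in [KR, Theorem 2.1].

Take the direct sum over a partition of $1$ into good projections. This extends $R^\xi$ to a row contraction on all of $E$, with
$$(R^\xi)^{-\xi}=R.$$
Also, $R^\xi=0$ if and only if $R=\langle\xi,\cdot\rangle$. In a model, (1), (3) and the identity $D\xi=s\xi$ give
$$\Phi_0t^\xi(x)=-\langle\xi,x\rangle,\qquad \Phi_1t^\xi(x)=Gx.\tag{4}$$

**Lemma 2.1.** *Let $\xi$ be admissible. Put $a=\langle\xi,\cdot\rangle$ and $\kappa=\sum_{n\ge0}\xi^{\otimes n}s$. There is a unitary bimodule map $\Gamma$ on $\mathcal F(E)$ such that*
$$\Gamma\Omega=\kappa,\qquad \Gamma L(k)\Gamma^*=L^\xi(k),\qquad \Gamma^*L(k)\Gamma=L^{-\xi}(k).$$
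*Moreover,*
$$\langle\Gamma x,L(k)\kappa\rangle=\langle x,G\partial_ak\rangle\qquad(x\in E,\ k\in E^{\otimes n}).\tag{5}$$

*Proof.* The vector $\kappa$ is central, $\langle\kappa,\kappa\rangle=1$, and $L(x)^*\kappa=\langle x,\xi\rangle\kappa$. By (3), $L^\xi(x)^*\kappa=0$ for $x\in E$. Since Möbius transformations preserve isometries, $L^\xi(x)^*L^\xi(y)=\langle x,y\rangle$. Thus $k\mapsto L^\xi(k)\kappa$ defines an isometry $\Gamma$ intertwining $L$ with $L^\xi$.

The range of $\Gamma$ is invariant under $M$ and $L^\xi$, hence under $L=(L^\xi)^{-\xi}$. For each good $e$ it therefore contains
$$(1-L(e\xi))\kappa\, es^{-1}=\Omega e.\tag{6}$$
So $\Gamma$ is onto. Conjugating $L=(L^\xi)^{-\xi}$ by $\Gamma^*$ gives $\Gamma^*L\Gamma=L^{-\xi}$. Finally, (5) is (2) for $\theta=\Gamma^*(\cdot)\Gamma$, together with (4) for $-\xi$. ∎

## 3. The rigidity theorem

Let $X,Y$ be W\*-subproduct systems over $M$, with $E=X(1)$ and $F=Y(1)$. Let $(\mathcal D_X,t_X,\lambda_X)$ and $(\mathcal D_Y,t_Y,\lambda_Y)$ be models. Suppose that $\varphi:\mathcal D_X\to\mathcal D_Y$ is a normal isometric algebra isomorphism which is the identity on $M$. Its inverse is then normal as well. Define contractive bimodule maps
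$$a=\Phi_0\varphi t_X|_E,\quad V=\Phi_1\varphi t_X|_E,\quad b=\Phi_0\varphi^{-1}t_Y|_F,\quad W=\Phi_1\varphi^{-1}t_Y|_F.$$
By self-duality, $a=\langle\xi,\cdot\rangle$ and $b=\langle\zeta,\cdot\rangle$ for central vectors $\xi,\zeta$ of norm at most one.

**Theorem 3.1.** *In this situation:*

(a) *$\xi$ is admissible, $V=uG_\xi$ for a unitary bimodule map $u:E\to F$, and $W=V^*$;*

(b) *$\lambda_X\varphi^{-1}t_Y(ux)=\lambda_Xt_X^\xi(x)$ for all $x\in E$;*

(c) *there is a unitary $\Gamma:\mathcal F_Y\to\mathcal F_X$ with $\lambda_Y\varphi(T)=\Gamma^*\lambda_X(T)\Gamma$ for all $T$;*

(d) *$u^{\otimes n}X(n)=Y(n)$ for all $n$.*

*Proof.* The map $\Phi_1\varphi$ is normal and onto $F$, and by (2) it sends polynomials into $VE$. So $V$ has weak\*-dense range. By symmetry, so does $W$.

**Step 1: $\xi$ and $\zeta$ are admissible.** Let $e$ be the kernel projection of $1-\langle\xi,\xi\rangle$, and put $R(x)=\lambda_Y\varphi t_X(x)$ for $x\in E$. This is a contractive bimodule map. Apply it to $x(\langle x,x\rangle+\delta)^{-1/2}$ and let $\delta\downarrow0$. This shows that the sesquilinear form
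$$\omega(x,y)=\langle x,y\rangle-R(x)^*R(y)$$
satisfies $\omega(x,x)\ge0$.

In particular $R(e\xi)^*R(e\xi)\le e$, while $\Phi_0R(e\xi)=e$. So all higher coefficients of $R(e\xi)$ vanish, and $R(e\xi)=e$. Then $\omega(e\xi,e\xi)=0$. The Cauchy–Schwarz inequality, applied in each state, gives $\omega(e\xi,x)=0$ for all $x$. That is, $eR(x)=\langle e\xi,x\rangle\in M$.

Hence $eV=0$. Density of the range of $V$ gives $eF=0$, and density of the range of $W$ then gives $eE=0$. Thus $e=\langle e\xi,e\xi\rangle=0$. The same argument applies to $\zeta$.

**Step 2: if $k\in E^{\otimes n}\ominus X(n)$, then $\partial_ak=0$.** Let $e$ be ζ-good and put $\rho=\|e\zeta\|<1$. Since $e$ is central, for $y\in F^{\otimes m}$ we have
$$\|e\,b^{\otimes m}(y)\|\le\rho^m\|y\|,\qquad \|e(\partial_by)e\|\le m\rho^{m-1}\|y\|.$$
Consequently, for all $T\in\mathcal D_Y$,
$$e\Phi_0(\varphi^{-1}T)=\sum_m e\,b^{\otimes m}(\Phi_mT),\qquad e\Phi_1(\varphi^{-1}T)e=\sum_m e\,(W\partial_b\Phi_mT)\,e.\tag{7}$$
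Indeed, both sides of each identity are normal in $T$, and they agree on polynomials by (2).

For $|\mu|<1$, define
$$\gamma_\mu(T)=\sum_m\mu^m\varphi^{-1}t_Y(\Phi_m\varphi T)\qquad(T\in\mathcal D_X).$$
By (1), this is a normal endomorphism of $\mathcal D_X$ fixing $M$. The maps $c_\mu=\Phi_0\gamma_\mu t_X|_E$ and $C_\mu=\Phi_1\gamma_\mu t_X|_E$ are norm-holomorphic in $\mu$, and $c_0=a$. Since $t_X(k)=0$, (2) gives
$$C_\mu\partial_{c_\mu}k=0.\tag{8}$$

Again by (2),
$$C_\mu=\sum_m\mu^m\,W\partial_b\Phi_m\varphi t_X|_E.$$
On $eEe$, the $m$-th coefficient has norm at most $m\rho^{m-1}$. By (7) with $T=\varphi t_X(x)$, the coefficients sum to the identity on $eEe$. Hence $C_\mu|_{eEe}$ tends to the identity in norm as $\mu\to1$, and so it is injective for $\mu$ in a nonempty open subset of the disc.

For those $\mu$, (8) gives $e(\partial_{c_\mu}k)e=0$. By analytic continuation this also holds at $\mu=0$. Letting $e\uparrow1$ proves the claim.

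**Step 3: $\varphi$ is a Möbius map.** Take $\kappa$ and $\Gamma$ from Lemma 2.1. For $k\in E^{\otimes n}\ominus X(n)$, (2) gives $\langle\xi^{\otimes n},k\rangle=0$. Thus $\kappa\in\mathcal F_X$.

Let $x\in E$. By (5) and Step 2, $\Gamma x$ is orthogonal to $L(k)\kappa$ for all such $k$, of every degree. For ξ-good $e$, (6) gives
$$ke=\big(L(k)-L(k\otimes e\xi)\big)\kappa\,es^{-1}.$$
Hence $\Gamma x\perp k$, and so $\Gamma E\subseteq\mathcal F_X$.

For $T\in\mathcal D_X$, let $\Lambda(T)\in E$ be the degree one component of $\Gamma^*\lambda_X(T)\kappa$. The map $\Lambda$ is a normal contractive bimodule map. Since $\Gamma E\subseteq\mathcal F_X$, (5) gives $\Lambda t_X(k)=G\partial_ak$ for all tensors $k$. Therefore $\Lambda(M)=0$ and
$$\Lambda(TT')=\Phi_0(\varphi T)\,\Lambda(T')+\Lambda(T)\,\Phi_0(\varphi T').$$
This holds first for polynomials, and then for all $T,T'$ by separate normality.

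It follows that $\Lambda\varphi^{-1}$ vanishes on $t_Y(F^{\otimes m})$ for $m\ne1$. So $\Lambda\varphi^{-1}=Z\Phi_1$, where $Z=\Lambda\varphi^{-1}t_Y|_F$ is a contractive module map. Evaluating at $\varphi t_X(x)$ gives $G=ZV$. Hence
$$\langle Gx,Gx\rangle\le\langle Vx,Vx\rangle.\tag{9}$$

Now let $x\in E_0$ and $T=\varphi t_X^\xi(x)$. By (1) and (3), $\Phi_1T=VG^{-1}x$. The map $x\mapsto\lambda_Y(\varphi t_X^\xi(x))\Omega$ is a contractive module map. Combining this with (9),
$$\langle x,x\rangle\le\langle\Phi_1T,\Phi_1T\rangle\le\sum_m\langle\Phi_mT,\Phi_mT\rangle\le\langle x,x\rangle.$$
Equality holds throughout. Thus $V^*V=G^2$, and $\Phi_mT=0$ for $m\neq1$. Since $G$ is injective and $V$ has weak\*-dense range, $V=uG$ for a unitary bimodule map $u$. By normality,
$$\lambda_Y\varphi t_X^\xi(x)=\lambda_Yt_Y(ux)\qquad(x\in E).\tag{10}$$

**Step 4: proof of (a) and (b).** From now on, identify $F$ with $E$ by means of $u$, so that $V=G$. By (10), all coefficients of $t_Y(x)-\varphi t_X^\xi(x)$ vanish. By (7), the elements $\varphi^{-1}t_Y(x)$ and $t_X^\xi(x)$ therefore have the same coefficients of degrees $0$ and $1$. Now (4) gives $\zeta=-\xi$ and $W=G$. This proves (a).

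The polar part of $W$ is the identity. So (10), applied to $\varphi^{-1}$, reads $\lambda_X\varphi^{-1}t_Y^{-\xi}=\lambda_Xt_X$. By (3), normal homomorphisms fixing $M$ commute with Möbius transforms. Applying the inverse transforms to this identity and to (10) gives
$$\lambda_X\varphi^{-1}t_Y=\lambda_Xt_X^{\xi},\qquad \lambda_Y\varphi t_X=\lambda_Yt_Y^{-\xi}.\tag{11}$$
This proves (b).

**Step 5: proof of (c).** By (11) and Lemma 2.1, $\lambda_Y\varphi t_X(k)$ is the compression of $\Gamma^*L(k)\Gamma\in H^\infty(E)$ to $\mathcal F_Y$. If $k\in E^{\otimes n}\ominus X(n)$, this compression is zero. Since $\mathcal F_Y^\perp$ is invariant, the whole range of $\Gamma^*L(k)\Gamma$ then lies in $\mathcal F_Y^\perp$. In particular $\Gamma^*k\in\mathcal F_Y^\perp$.

Thus $\Gamma^*\mathcal F_X^\perp\subseteq\mathcal F_Y^\perp$. The other identity in (11) gives $\Gamma\mathcal F_Y^\perp\subseteq\mathcal F_X^\perp$ in the same way. So $\Gamma$ restricts to a unitary $\mathcal F_Y\to\mathcal F_X$. The identity in (c) now holds on polynomials, hence everywhere.

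**Step 6: proof of (d).** Define normal maps on tensors by
$$\tau(x_1\otimes\dots\otimes x_n)=\prod_i\big(t_X(x_i)-a(x_i)\big),\qquad \tau'(y_1\otimes\dots\otimes y_n)=\prod_i\big(t_Y(y_i)-b(y_i)\big).$$
They are well defined, since on expansion each term is $t_X$ or $t_Y$ composed with a tensor product of bounded bimodule maps. For $k\in E^{\otimes n}$, the difference $\tau(k)-t_X(k)$ is a polynomial of degree less than $n$. Also, by (1),
$$\Phi_m\varphi\tau(k)=0\quad(m<n),\qquad \Phi_n\varphi\tau(k)=P_n^YV^{\otimes n}k.\tag{12}$$
The symmetric statements hold for $\tau'$.

Let $k\in E^{\otimes n}\ominus X(n)$ and $v=\lambda_X(\tau(k))\Omega$. Then $v$ is supported in degrees less than $n$. On the other hand, $\Gamma^*v=\lambda_Y(\varphi\tau(k))\Gamma^*\Omega$ is supported in degrees at least $n$.

For $y\in F^{\otimes m}$, put
$$w=\Gamma\lambda_Y(\tau'(y))\Omega=\lambda_X(\varphi^{-1}\tau'(y))\kappa.$$
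If $m<n$, then $\Gamma^*w$ is supported in degrees less than $n$. If $m\ge n$, then $w$ is supported in degrees at least $n$. In both cases $w\perp v$. The elements $\tau'(y)$ span all polynomials in $\mathcal D_Y$, so these vectors $w$ span a weak\*-dense submodule of $\mathcal F_X$. Therefore $v=0$.

It follows that $\lambda_X\tau(k)=0$. By (c) and (12), $P_n^YV^{\otimes n}k=0$. We have proved $P_n^YV^{\otimes n}(1-P_n^X)=0$, and by symmetry $P_n^XW^{\otimes n}(1-P_n^Y)=0$. Since $W=V^*$, these give
$$V^{\otimes n}P_n^X=P_n^YV^{\otimes n}.$$
The polar part of $V^{\otimes n}$ then intertwines the same projections. That polar part is $u^{\otimes n}$, because $G^{\otimes n}$ is positive with weak\*-dense range. ∎

Write $\Delta(\mathcal D)=\mathcal D\cap\mathcal D^*$ for the diagonal of an operator algebra. A contractive homomorphism on a C\*-algebra is a \*-homomorphism, so contractive homomorphisms send diagonals into diagonals. Taking the Hardy algebras as models, we obtain:

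**Corollary 3.2.** *Two W\*-subproduct systems are isomorphic if and only if their algebras $H^\infty(X)$ and $H^\infty(Y)$ are isomorphic by a normal isometric isomorphism.*

## 4. Proof of Theorem A

We return to C\*-algebras. If $E$ is a correspondence over $A$, then $E^{**}$ is a W\*-correspondence over $A^{**}$. It is the unique self-dual $A^{**}$-module containing $E$ weak\*-densely with the same inner product [BL, §8.5]. Hence $(E^{\otimes n})^{**}=(E^{**})^{\otimes n}$, and $X^{**}=(X(n)^{**})_n$ is a W\*-subproduct system.

The algebra $\mathcal T_+(X)^{**}\subseteq\mathcal T(X)^{**}$ is a model of $X^{**}$. Here $t$ is the normal extension of the shift map. The map $\lambda$ is the restriction of the normal extension of the faithful representation
$$\mathcal T(X)\subseteq\mathcal L(\mathcal F_X)\subseteq\mathcal L(\mathcal F_{X^{**}}).$$

**Lemma 4.1.** *Let $E,F$ be correspondences over $A$. Let $V=uG:E^{**}\to F^{**}$, where $u$ is unitary and $G\in\mathcal L(E^{**})$ is positive and injective. Suppose that $VE\subseteq F$ and that $\langle G^2x,G^2x\rangle\in A$ for all $x\in E$. Then $uE=F$.*

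*Proof.* Let $x\in E$ and $y=G^2x$. For $x'\in E$ we have $\langle x',y\rangle=\langle Vx',Vx\rangle\in A$. Hence $\mathcal K(E)y\subseteq E$.

Let $(k_i)$ be an increasing approximate unit of $\mathcal K(E)$. The elements $\langle y,k_iy\rangle\in A$ increase weak\* to $\langle y,y\rangle\in A$. By Dini's theorem on the quasi-state space, they converge in norm. Since $\|y-k_iy\|^2\le\|\langle y,(1-k_i)y\rangle\|$, we get $y\in E$.

Thus $G^2E\subseteq E$, and polynomial approximation gives $GE\subseteq E$. The spaces $GE\subseteq E$ and $VE\subseteq F$ are weak\*-dense in the respective biduals. By Hahn–Banach, they are norm-dense in $E$ and $F$. As $u(GE)=VE$, the lemma follows. ∎

*Proof of Theorem A.* An isomorphism $X\cong Y$ gives a unitary between the Fock modules which carries shifts to shifts.

Conversely, let $\varphi:\mathcal T_+(X)\to\mathcal T_+(Y)$ be an isometric isomorphism. It restricts to a \*-isomorphism between the diagonals $A$ and $B$, which we use to identify them. Apply Theorem 3.1 to $\varphi^{**}$.

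The coefficient map $\Phi_1$ sends $\mathcal T_+(X)$ into $E$ and $\mathcal T_+(Y)$ into $F$. So $VE\subseteq F$ and $G^2E=WVE\subseteq E$. Lemma 4.1 gives $uE=F$. Since $X(n)=X(n)^{**}\cap E^{\otimes n}$, and similarly for $Y$, Theorem 3.1(d) gives $X\cong Y$.

By Theorem 3.1(c), $\varphi$ is unitarily implemented in faithful representations of the Toeplitz algebras. It therefore extends to a \*-isomorphism between them. ∎

**Remark.** Theorem A also covers correspondences with degenerate left action. Such a correspondence $E$ is nondegenerate over the algebra obtained by adjoining a new unit to $A$. The resulting tensor algebra is $\mathcal T_+(E)$ with a new unit adjoined, and isometric isomorphisms extend to these unitizations by Meyer's theorem [BL, Theorem 2.1.13].

## 5. Proof of Theorem B

Put $\mathcal A=\mathcal T_+(X)$ and $\mathcal B=\mathcal T_+(Y)$. Square brackets denote norm-closed linear spans.

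We use the linking algebra description of strong Morita equivalence [BMP, Chapters 3 and 5]. There is an operator algebra
$$\mathfrak L=\begin{pmatrix}\mathcal A&\mathcal P\\ \mathcal Q&\mathcal B\end{pmatrix}$$
in which $\mathcal P,\mathcal Q$ are nondegenerate bimodules. The algebra $\mathcal A$ has an approximate unit $p_\alpha q_\alpha$, where $p_\alpha$ is a finite contractive row over $\mathcal P$ and $q_\alpha$ is a finite contractive column over $\mathcal Q$. The symmetric condition holds for $\mathcal B$.

### 5.1. Sufficiency

For faithful systems this is [V12, Theorem 5.9]. In general, suppose $X\cong N\otimes Y\otimes N^*$. Let $C$ be the linking C\*-algebra of $N$, with corner projections $1_A,1_B$ in its multiplier algebra. Define a subproduct system over $C$ by
$$Z(n)=C1_B\otimes Y(n)\otimes1_BC.$$

Let $g$ be either corner projection. Since $g$ is full, the restriction map $\mathcal L(g\mathcal F_Z)\to\mathcal L(g\mathcal F_Zg)$ is faithful. It identifies $g\mathcal T_+(Z)g$ with $\mathcal T_+(gZg)$. Thus $\mathcal A$ and $\mathcal B$ are complementary corners of $\mathcal T_+(Z)$. Contractive approximate units $\sum n_in_i^*$ of $A$ and $\sum n_i^*n_i$ of $B$, with $n_i\in N$, have the required form.

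### 5.2. Projections with zero constant term

Let $w$ be a contraction in a unital weak\*-closed operator algebra, and let $g(w)$ be the orthogonal projection onto $\ker(1-w)$. By the mean ergodic theorem, $g(w)$ is the strong limit of the Cesàro means of the powers of $w$. So it belongs to the algebra, and $\theta(g(w))=g(\theta(w))$ for every normal contractive homomorphism $\theta$.

**Lemma 5.1.** *If $f\in\mathcal A^{**}$ is a projection with $\Phi_0(f)=0$, then $\lambda(f)=0$ and $f\mathcal A^{**}\subseteq\Delta(\mathcal A^{**})$.*

*Proof.* The first claim follows from $\langle\lambda(f)\Omega,\lambda(f)\Omega\rangle=\Phi_0(f)$.

Suppose first that $\mathcal A=\mathcal T_+(E)$. Let $\mathcal K_n$ be the weak\*-closed span of the $t(k)$ of degree at least $n$. For $x\in E$ we have $t(x)^*\mathcal K_{n+1}\subseteq\mathcal K_n$. Hence $\bigcap_n\mathcal K_n$ is a left ideal of $\mathcal T(E)^{**}$. Since $f\in\mathcal K_1$ and $f=f^n$, this ideal contains $f$. So $(fT)^*=T^*f\in\mathcal A^{**}$ for all $T\in\mathcal A^{**}$.

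In general, every completely contractive covariant representation of $X$ extends to a completely contractive representation of $\mathcal T_+(X)$ [V11, Theorem 2.15 and its corollary]. Apply this to the quotient of $\mathcal T_+(E)$ by the closed ideal generated by the $L(k)$ with $k\perp X(n)$. It shows that the compression $\mathcal T_+(E)\to\mathcal T_+(X)$ is a complete quotient map.

Lift $f$ to a contraction $w\in\mathcal T_+(E)^{**}$. Then $g(w)$ is a projection lifting $f$, and it has zero constant term. Apply the first case to $g(w)$ and pass to the quotient. ∎

### 5.3. Necessity

Let $\mathfrak L$ be a linking algebra as above. Put $\Delta=\Delta(\mathfrak L^{**})$, and let $1_{\mathcal A},1_{\mathcal B}\in\Delta$ be the corner projections.

**Step 1: two C\*-quotients.** Let $I\subseteq\mathcal A$ and $J\subseteq\mathcal B$ be the kernels of the maps $\Phi_0$. Let
$$\varepsilon_X:\mathfrak L\to\mathcal C_X,\qquad \varepsilon_Y:\mathfrak L\to\mathcal C_Y$$
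be the quotients by the closed ideals generated by $I$ and by $J$. Then $\varepsilon_X|_{\mathcal A}=\Phi_0$ and $\varepsilon_Y|_{\mathcal B}=\Phi_0$. Also,
$$\mathcal A\cap\ker\varepsilon_Y=[\mathcal PJ\mathcal Q],\qquad \mathcal B\cap\ker\varepsilon_X=[\mathcal QI\mathcal P].\tag{13}$$

We claim that $\mathcal C_Y$ is the linking C\*-algebra of an imprimitivity bimodule. Represent it completely isometrically on a Hilbert space, and suppress $\varepsilon_Y$ from the notation. Its lower right corner is the C\*-algebra $B$.

Put $e_\alpha=p_\alpha q_\alpha$. For $p\in\mathcal P$ we have $e_\alpha p\to p$, and $e_\alpha^*e_\alpha\le q_\alpha^*q_\alpha\le1$. Therefore $q_\alpha^*q_\alpha p\to p$. Since $q_\alpha p$ has entries in $B$, the element $p^*=\lim(q_\alpha p)^*q_\alpha$ lies in the image of $\mathcal Q$. Similarly, for $q\in\mathcal Q$, the element $q^*=\lim p_\alpha(qp_\alpha)^*$ lies in the image of $\mathcal P$. As $[\mathcal{PQ}]=\mathcal A$ and $[\mathcal{QP}]=\mathcal B$, the claim follows. The same holds for $\mathcal C_X$.

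**Step 2: their supports.** Extend $\varepsilon_X,\varepsilon_Y$ normally to the biduals. We claim that $\varepsilon_Y(\Delta)=\mathcal C_Y^{**}$.

Given a unitary $v\in\mathcal C_Y^{**}$, choose contractive lifts $w,w'$ of $v,v^*$. Put $g=g(w'w)$, so that $\varepsilon_Y(g)=1$. For $h=gh$ we have
$$\|wh-w'^*h\|^2\le2\|h\|^2-2\operatorname{Re}\langle w'wh,h\rangle=0.$$
Thus $wg=(gw')^*$ belongs to $\Delta$, and it lifts $v$. This proves the claim.

So there is a central projection $z_Y\in\Delta$ such that $\varepsilon_Y(1-z_Y)=0$ and $\varepsilon_Y:z_Y\Delta\to\mathcal C_Y^{**}$ is a \*-isomorphism. Define $z_X$ in the same way. In each of $z_X\Delta$ and $z_Y\Delta$, both corner projections have full central support. Put $z=z_Xz_Y$.

**Step 3: a corner that is a model for both systems.** Choose partial isometries $v_i\in z_X\Delta$ with $\sum v_iv_i^*=z_X$ and $v_i^*v_i\le1_{\mathcal B}$. Lemma 5.1 for $\mathcal B$ gives $(1-z_Y)v_i^*Tv_j\in\Delta$ for all $T\in\mathfrak L^{**}$. Multiplying by $v_i$ and $v_j^*$ and summing,
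$$z_X(1-z_Y)\,\mathfrak L^{**}z_X\subseteq\Delta.\tag{14}$$

Let $c=\Phi_0(z1_{\mathcal A})$, a central projection of $A^{**}$. Then $z1_{\mathcal A}=cz_X$. By Lemma 5.1, $\lambda(z_X1_{\mathcal A})=1$, and so $\lambda(z1_{\mathcal A})=c$. Apply (14) to $t(x)$ and then apply $\lambda$. This gives $(1-c)S(x)\in A^{**}$ for $x\in E^{**}$, whence
$$(1-c)E^{**}=0.\tag{15}$$

By (14) and Lemma 5.1, $(1-z)\mathcal A^{**}z\subseteq\Delta$. As $z$ is central in $\Delta$, this space is zero. The same holds for $\mathcal B^{**}$. Multiplying on the right by partial isometries between the two full corners of $z\Delta$ handles the off-diagonal corners. Hence $(1-z)\mathfrak L^{**}z=0$, and $T\mapsto Tz$ is a homomorphism on $\mathfrak L^{**}$.

By (15), $X^\circ(n)=X(n)^{**}c$ defines a W\*-subproduct system over $M=A^{**}c\cong A^{**}z$. The algebra $\mathcal D=\mathcal A^{**}z$ is a model of it, with $t^\circ(x)=t(x)z$ and $\lambda^\circ(T)=\lambda(T)|_{\mathcal F_{X^{**}}c}$. Symmetrically, $\mathcal B^{**}z$ is a model of a system $Y^\circ$.

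Put $\mathsf N=z1_{\mathcal A}\Delta1_{\mathcal B}$ and $Y'=\mathsf N\otimes Y^\circ\otimes\mathsf N^*$. Choose partial isometries $n_i\in\mathsf N$ with $\sum n_in_i^*=z1_{\mathcal A}$. The map $T\mapsto(n_i^*Tn_j)_{i,j}$ identifies $\mathcal D$ with the corner cut by $\operatorname{diag}(n_i^*n_i)$ from the algebra of bounded matrices over $\mathcal B^{**}z$. In the same way, $H^\infty(Y')$ is the corresponding corner of the matrices over $H^\infty(Y^\circ)$.

Amplifying the model of $Y^\circ$ therefore makes $\mathcal D$ a model of $Y'$ over $M$. Its structure maps satisfy
$$t'(n\otimes y\otimes m^*)=n\,t(y)\,m^*,\qquad \Phi'_j(nTm^*)=n\otimes\Phi_j(T)\otimes m^*\tag{16}$$
for $n,m\in\mathsf N$ and $T\in\mathcal B^{**}z$.

Apply Theorem 3.1 to the identity map of $\mathcal D$, regarded as a map from the model of $X^\circ$ to the model of $Y'$. We obtain $\xi,u,V,W$.

**Step 4: $z_X=z_Y$.** Let $d=z_Y(1-z_X)1_{\mathcal A}$. By fullness and symmetry, it is enough to prove $d=0$.

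By Lemma 5.1, $dT\in\Delta$ for $T\in\mathcal A^{**}$, and hence $dT=dTd$. So $\pi(T)=dT$ is a normal completely contractive representation of $\mathcal A^{**}$ on the range $K$ of $d$. It vanishes on $\ker\varepsilon_Y$, because $\varepsilon_Y$ is injective on $z_Y\Delta$. Since $\Phi_0(d)=0$, the projection $d$ lies in the weak\*-closed span of the $t(k)$ of positive degree. So (15) gives $cd=d$, that is, $\pi(c)=1_K$.

For $0<r<1$, put
$$\alpha_r(T)=\sum_nr^nt(\Phi_nT),\qquad \pi_r=\pi\alpha_r.$$
The map $\alpha_r$ is the normal extension of the Poisson integral of the gauge action on $\mathcal A$. It is a completely contractive homomorphism, and $\alpha_r(T)\to T$ in norm for $T\in\mathcal A$. Hence
$$\|\pi_r(T)\|\to0\quad\text{as }r\uparrow1,\qquad T\in[\mathcal PJ\mathcal Q].\tag{17}$$

Let $y\in F$ and $n,m\in\mathsf N$. Insert the approximate unit of $\mathcal B$ on both sides of $t(y)\in J$. This shows that $n\,t(y)\,m^*$ belongs to $[\mathcal A^{**}\,\mathcal PJ\mathcal Q\,\mathcal A^{**}]$. By (16) and (17),
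$$\|\pi_r(t'(y'))\|\to0\quad\text{for all $y'$ in a weak*-dense subspace of }Y'(1).\tag{18}$$

We have $\pi_r(z1_{\mathcal A})=\pi(c)=1_K$. So $\pi_r$ restricts to a unital representation of $\mathcal D$. This restriction vanishes on $\ker\lambda^\circ$, and its action on $M$ is independent of $r$. Moreover $\pi_rt^\circ=rR$ on $X^\circ(1)$, where $R=\pi t$ is a row contraction. Theorem 3.1(b) therefore gives
$$\pi_r(t'(ux))=(rR)^\xi(x).$$

By (18), the contractions $X^\circ(1)\otimes K\to K$ associated with $(rR)^\xi$ converge strongly to zero. By (3), $(rR)^\xi(x)\to R^\xi(x)$ whenever $x=ex$ for a ξ-good $e$. Hence $R^\xi=0$, which means that $R(x)=\pi(\langle\xi,x\rangle)$.

For each ξ-good projection $e\in A^{**}c$, it follows that
$$\pi(eT)=\sum_n\pi\big(e\langle\xi^{\otimes n},\Phi_n(T)c\rangle\big)\qquad(T\in\mathcal A^{**}).$$
Indeed, this holds on polynomials, and the series converges geometrically, so both sides are normal. Take $T=d$, all of whose coefficients vanish. We get $\pi(e)=0$. Letting $e\uparrow c$ gives $d=\pi(c)=0$.

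**Step 5: descent to the C\*-level.** Now $z=z_X=z_Y$, so $X^\circ=X^{**}$ and $Y^\circ=Y^{**}$. Identify both $\mathcal C_X^{**}$ and $\mathcal C_Y^{**}$ with $z\Delta$ as in Step 2, and identify $A,B$ with $Az,Bz$.

The C\*-algebra $\varepsilon_Y(\mathcal A)$ contains $A$, and $A$ is weak\*-dense in its bidual $z1_{\mathcal A}\Delta1_{\mathcal A}=A^{**}$. By Hahn–Banach, $\varepsilon_Y(\mathcal A)=A$. Likewise $\varepsilon_X(\mathcal B)=B$. Thus
$$N=\varepsilon_Y(\mathcal P)\qquad\text{and}\qquad N_1=\varepsilon_X(\mathcal P)$$
are $A$–$B$ imprimitivity bimodules, both weak\*-dense in $\mathsf N$. By (13),
$$\mathcal A=A+[\mathcal PJ\mathcal Q],\qquad \mathcal B=B+[\mathcal QI\mathcal P].\tag{19}$$
The system $Y'$ is the bidual of the C\*-subproduct system $N\otimes Y\otimes N^*$. Put $F'=N\otimes F\otimes N^*$. We verify the two hypotheses of Lemma 4.1.

For $p\in\mathcal P$, $j\in J$ and $q\in\mathcal Q$, we have
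$$\Phi_1'(pjqz)=\varepsilon_Y(p)\otimes\Phi_1(j)\otimes\varepsilon_Y(q)\in F'.$$
To see this, write $pjqz=(pz)(jz)(qz)$, expand $pz=\sum n_i(n_i^*pz)$ and $qz=\sum(qn_i)n_i^*$, and use (1) and (16). Together with (19), this gives $VE\subseteq F'$.

Next put $H=[NN_1^*]\subseteq A^{**}$. Then $H^*H\subseteq A$ and $HAH^*\subseteq A$, so the inner product on $[HEH^*]\subseteq E^{**}$ is $A$-valued. For $n,m\in N$, $q\in\mathcal Q$, $i\in I$ and $p\in\mathcal P$, formula (1) gives
$$\Phi_1(n\,qip\,m^*)=\big(n\,\varepsilon_X(q)\big)\,\Phi_1(i)\,\big(\varepsilon_X(p)\,m^*\big)\in HEH^*.$$
Also $\Phi_1(nBm^*)=0$. By (16) and (19), $WF'\subseteq[HEH^*]$. Hence, for $x\in E$, the vector $G^2x=WVx$ satisfies $\langle G^2x,G^2x\rangle\in A$.

Lemma 4.1 now gives $uE=F'$, and Theorem 3.1(d) gives $X\cong N\otimes Y\otimes N^*$. This proves Theorem B. ∎

*Proof of Corollary C.* Suppose $X$ and $Y$ are Morita equivalent, and take $C$ and $Z$ as in §5.1. Since $A$ and $B$ are σ-unital, the projections $1_A\otimes1$ and $1_B\otimes1$ are Murray–von Neumann equivalent in the multiplier algebra of $C\otimes\mathbb K$ [BGR]. Conjugation by an implementing partial isometry is a completely isometric isomorphism between the corners $\mathcal A\otimes\mathbb K$ and $\mathcal B\otimes\mathbb K$ of $\mathcal T_+(Z)\otimes\mathbb K$.

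Conversely, $\mathcal T_+(X)\otimes\mathbb K=\mathcal T_+(X\otimes\mathbb K)$, and $X\otimes\mathbb K$ is Morita equivalent to $X$. By Theorem A, an isometric isomorphism of the stabilizations gives $X\otimes\mathbb K\cong Y\otimes\mathbb K$. So $X$ and $Y$ are Morita equivalent. ∎
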